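# A short proof that a finite type domain in ℂ² with Einstein Bergman metric is a ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Savale and Xiao proved that a smoothly bounded pseudoconvex domain of finite type in ℂ² whose Bergman metric is Kähler–Einstein is biholomorphic to the ball. We give a short proof. It uses no asymptotic expansion at weakly pseudoconvex points and no Bergman kernel of an unbounded or weighted model. These are replaced by a comparison of the degrees of two polynomials in one variable.

## 1. Introduction

**Theorem** (Savale–Xiao [SX]). *Let $D\subset\mathbb C^2$ be a smoothly bounded pseudoconvex domain of finite type. If the Bergman metric of $D$ is Kähler–Einstein, then $D$ is biholomorphic to the unit ball.*

**Previous results.** For strongly pseudoconvex domains this is Cheng's conjecture. It was proved in $\mathbb C^2$ by Fu–Wong [FW] and Nemirovski–Shafikov [NS], and in all dimensions by Huang–Xiao [HX]. Fu and Wong also treated complete Reinhardt domains of finite type in $\mathbb C^2$. The remaining difficulty in the Theorem is to exclude weakly pseudoconvex points. We know of two proofs that do so.

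- Savale and Xiao extend the microlocal expansion of Hsiao–Savale [HS] to derivatives of the kernel along critically tangent paths. They then expand a weighted Bergman kernel on $\mathbb C$, compute its first four coefficients using formulas of Engliš, and classify the weights for which the fourth vanishes.
- Hsiao, Huang and Li [HHL] exclude weakly pseudoconvex $h$-extendible points in every dimension, which covers finite type points in $\mathbb C^2$. They pass to the unbounded model domain. Their proof rests on a new localization theorem for Bergman kernels of unbounded pseudoconvex domains.

**What is new.** The contribution here is the proof, which is specific to dimension two. Both earlier proofs transfer the Einstein equation to a general model $\{\operatorname{Re}w>P(z)\}$ and then have to study its Bergman kernel. We transfer only a differential identity satisfied by the boundary. A degree count then gives $P=c|z|^{2m}$ (Lemma 1). After that, three elementary integrals over $\{|z|^{2m}+|w|^2<1\}$ give $m=1$.

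**Credit.** The boundary identity is the classical fact, going back to Lie, Tresse, Segre and Cartan, that the differential equation attached to a spherical hypersurface is cubic in the slope; see [M]. Lemma 2 is a special case of results in [BSY, KY], and its localization step is Hörmander's peak function method. Lemma 3 is the argument of [FW] in local form. The constancy of the Bergman invariant is also used in [SX], and local sphericity in [HHL]. All three lemmas are proved in full below.

## 2. Background

Throughout, $D\subset\mathbb C^2$ is a smoothly bounded pseudoconvex domain and $K=K_D$ is its Bergman kernel on the diagonal. A real hypersurface is *spherical* at a point if a neighbourhood of the point is CR diffeomorphic to an open subset of the unit sphere.

### Quoted results

**(F1)** (Fefferman [F], localized by Engliš [E, Theorem 4.2].) Let $q\in\partial D$ be strongly pseudoconvex, and let $\rho$ be a defining function, positive in $D$. Near $q$, the kernel $K$ differs from that of a small strongly pseudoconvex subdomain sharing this piece of boundary by a function smooth up to the boundary. Hence, near $q$,
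$$K=\varphi\rho^{-3}+\psi\log\rho,$$
where $\varphi,\psi$ are smooth up to the boundary and $\varphi>0$.

**(F2)** (Burns and Graham [G]; see [CE, §2] for the local statement.) If $\psi=O(\rho^2)$ near $q$ in (F1), then $\partial D$ is spherical at $q$.

**(F3)** ([FW, NS].) A smoothly bounded strongly pseudoconvex domain in $\mathbb C^2$ with Kähler–Einstein Bergman metric is biholomorphic to the ball.

**(F4)** (Hörmander [H, Theorem 4.4.2].) Let $\phi$ be plurisubharmonic on $D$, and let $\alpha$ be a $\bar\partial$-closed $(0,1)$-form with $\int_D|\alpha|^2e^{-\phi}<\infty$. Then $\bar\partial u=\alpha$ has a solution with $\int_D|u|^2e^{-\phi}\le C\int_D|\alpha|^2e^{-\phi}$, where $C$ depends only on $D$.

The first three results concern only strongly pseudoconvex points. The proof in [SX] also depends on all three: it cites (F1) and (F3), and (F2) is an ingredient of (F3).

### Coordinates at a point of finite type

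In $\mathbb C^2$, the type $r$ of $q\in\partial D$ is the maximal order of contact of $\partial D$ with nonsingular complex curves through $q$. This agrees with the definition by commutators [BG]. The point is strongly pseudoconvex exactly when $r=2$.

If $r<\infty$, there are holomorphic coordinates $(z,w)$ centred at $q$ in which, locally,
$$D=\{\operatorname{Re}w>F(z,\operatorname{Im}w)\},\qquad F(z,v)=P(z)+O\big(|z|^{r+1}+|z||v|+v^2\big),\tag{1}$$
where
$$P(z)=\sum_{j=1}^{r-1}c_jz^j\bar z^{\,r-j}$$
is real and not identically zero. To see this, take $\{w=0\}$ to be a curve of maximal contact. Remove the harmonic part of the leading term of $F(z,0)$ by a substitution $w\mapsto w-\alpha z^r$. What remains is nonzero because $r$ is maximal.

Put $\Lambda_\delta(z,w)=(\delta^{1/r}z,\delta w)$. The preimage under $\Lambda_\delta$ of the domain (1) is $\{\operatorname{Re}w>F_\delta(z,\operatorname{Im}w)\}$, where by Taylor's formula
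$$F_\delta(z,v)=\delta^{-1}F(\delta^{1/r}z,\delta v)\longrightarrow P(z)\quad\text{in }C^\infty_{\rm loc}\text{ as }\delta\downarrow0.\tag{2}$$
Pseudoconvexity passes to the limit, so $P_{z\bar z}\ge0$.

### The Bergman invariant

For a positive function $u$ put
$$M[u]=\det\begin{pmatrix}u&u_{\bar z}&u_{\bar w}\\ u_z&u_{z\bar z}&u_{z\bar w}\\ u_w&u_{w\bar z}&u_{w\bar w}\end{pmatrix}=u^3\det(\partial\bar\partial\log u).$$
For a bounded open set $\Omega\subset\mathbb C^2$, write $M_\Omega=M[K_\Omega]$. The function
$$B_\Omega=\frac{\det(\partial\bar\partial\log K_\Omega)}{K_\Omega}=\frac{M_\Omega}{K_\Omega^4}$$
is invariant under biholomorphisms.

Let $W(f_0,f_1,f_2)$ be the determinant with rows $(f_j,\partial_zf_j,\partial_wf_j)$. Then
$$K_\Omega(p)=\sup|f(p)|^2,\qquad M_\Omega(p)=\sup|W(f_0,f_1,f_2)(p)|^2,\tag{3}$$
where the suprema run over holomorphic functions of $L^2(\Omega)$-norm at most $1$. For the second formula, choose an orthonormal basis $(e_j)_{j\ge0}$ of the Bergman space with $e_j(p)=0$ and $de_j(p)=0$ for $j\ge3$. Then $K_\Omega=\sum|e_j|^2$ gives $M_\Omega(p)=|W(e_0,e_1,e_2)(p)|^2$, and this is the supremum by Hadamard's inequality.

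By (3), both $K_\Omega$ and $M_\Omega$ decrease when $\Omega$ increases.

## 3. Sphericity determines the model

**Lemma 1.** *Suppose $\partial D$ is spherical at all its strongly pseudoconvex points. Then at any point of finite type, $r=2m$ is even and $P=c|z|^{2m}$ with $c>0$.*

*Proof.* **Step 1: an identity on spherical hypersurfaces.** On a smooth graph $S=\{\operatorname{Re}w=F(z,v)\}$, where $v=\operatorname{Im}w$, the tangential $(1,0)$ vectors are spanned by
$$L=\partial_z+s\,\partial_w,\qquad s=\frac{2F_z}{1+iF_v}.$$
The Levi form is nonzero exactly where $\bar Ls\ne0$. There, put $T=(\bar Ls)^{-1}\bar L$. Thus $Ts=1$, and $T$ annihilates CR functions. We claim that wherever $S$ is spherical,
$$T^4(Ls)=0.\tag{4}$$

The restrictions of $dz,dw$ to $S$ form a basis of the annihilator of $\bar L$. So a smooth CR function $f$ satisfies $df=f_1\,dz+f_2\,dw$ for unique smooth functions $f_1,f_2$. Contracting $df_1\wedge dz+df_2\wedge dw=0$ with $\bar L$ shows that $f_1,f_2$ are again CR. Therefore
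$$Lf=f_1+sf_2,\qquad L^2f=f_2\,Ls+f_{11}+s(f_{12}+f_{21})+s^2f_{22},$$
with all the $f_{ij}$ CR.

Let $(f,g)$ be a local CR diffeomorphism to the sphere. Applying $L$ twice to $f\bar f+g\bar g=1$ gives
$$\bar f\,Lf+\bar g\,Lg=0,\qquad \bar f\,L^2f+\bar g\,L^2g=0.$$
Since $(\bar f,\bar g)\ne(0,0)$, it follows that
$$0=Lf\,L^2g-Lg\,L^2f=(f_1g_2-f_2g_1)\,Ls+A_0+A_1s+A_2s^2+A_3s^3$$
for certain CR functions $A_j$. The CR function $f_1g_2-f_2g_1$ has no zeros, because $df\wedge dg$ is the pullback of the nowhere vanishing form $dz\wedge dw$ on the sphere. So $Ls$ is a polynomial in $s$ of degree at most $3$ with CR coefficients. This proves (4).

**Step 2: passage to the limit.** The graphs of the $F_\delta$ are biholomorphic images of a piece of $\partial D$. They therefore satisfy (4) wherever their Levi form is nonzero.

Use $(z,v)$ as coordinates on all these graphs, so that $L=\partial_z+\frac{s}{2i}\partial_v$. By (2), $s\to2P_z$ and $\bar Ls\to2P_{z\bar z}$ in $C^\infty_{\rm loc}$. Hence
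$$\big(P_{z\bar z}^{-1}\,\partial_{\bar z}\big)^4P_{zz}=0\qquad\text{wherever }P_{z\bar z}\neq0.\tag{5}$$

**Step 3: the degree count.** Equation (5) is an identity of rational functions in $z$ and $\bar z$. We may therefore replace $\bar z$ by an independent variable $\zeta$ and set $z=1$. Then $P_z$ and $P_{zz}$ become
$$a(\zeta)=\sum_{j=1}^{r-1}j\,c_j\zeta^{r-j},\qquad b(\zeta)=\sum_{j=1}^{r-1}j(j-1)\,c_j\zeta^{r-j}.$$
The polynomial $a$ is nonconstant. Near a point where $a'\ne0$ it is a coordinate, and (5) reads $d^4b/da^4=0$. So $b=Q(a)$ identically for some polynomial $Q$.

But $\deg b\le\deg a$ and $a(0)=b(0)=0$. Hence $b=\mu a$ for a constant $\mu$. This says that $j-1=\mu$ whenever $c_j\ne0$, so $P$ is a single monomial. Being real and subharmonic, it equals $c|z|^{2m}$ with $c>0$. ∎

## 4. The boundary limit of the Bergman invariant

**Lemma 2.** *If $P=c|z|^{2m}$ with $c>0$ in (1), then in those coordinates*
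$$\lim_{\delta\downarrow0}B_D(0,\delta)=\frac{9\pi^2}{2}-\frac{\pi^2}{2}\Big(\frac{m-1}{m+1}\Big)^2.$$

*Proof.* Rescale $z$ so that $c=1$, and fix $0<\varepsilon<1/6$. Choose a coordinate ball $U$ about $q$ on which $|F-P|\le\varepsilon(|z|^{2m}+|w|)$. On $D'=D\cap U$ we have $|z|^{2m}-\operatorname{Re}w<\varepsilon(|z|^{2m}+|w|)$. This gives, in turn,
$$|z|^{2m}<2|w|,\qquad |z|^{2m}-\operatorname{Re}w<3\varepsilon|w|,\qquad \operatorname{Re}w>-\tfrac12|w|.\tag{6}$$

**Step 1: $B_D(p)/B_{D'}(p)\to1$ as $p\to q$.** By (6), the function $h=e^{-\sqrt w}$ is holomorphic on $D'$, satisfies $|h|\le e^{-\sqrt{|w|}/2}$, and tends to $1$ at $q$. Take $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$ and $\chi=1$ near $q$. By the first inequality in (6), $|h|\le\theta<1$ on $D'\cap\operatorname{supp}\bar\partial\chi$ for some constant $\theta$.

For the rest of this step we use the original coordinates $x$ of $\mathbb C^2$. Let $f$ be holomorphic on $D'$ with norm at most $1$, let $k\ge1$, and let $p\in D'$ be close to $q$. By (F4) with $\phi=6\log|x-p|$, there is $u$ on $D$ with
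$$\bar\partial u=fh^k\,\bar\partial\chi,\qquad \int_D|u|^2|x-p|^{-6}\le C\theta^{2k}.$$
Here and below the constants are independent of $f$, $k$ and $p$.

Near $p$ the function $u$ is holomorphic, so finiteness of the integral forces $u(p)=0$ and $du(p)=0$. Thus $\chi fh^k-u$ is holomorphic on $D$, has norm at most $1+C'\theta^k$, and has the same $1$-jet at $p$ as $fh^k$.

Multiplying $f_0,f_1,f_2$ by $h^k$ multiplies $W(f_0,f_1,f_2)$ by $h^{3k}$. So, with $\gamma=|h(p)|^{2k}(1+C'\theta^k)^{-2}$, formula (3) gives
$$\gamma\le\frac{K_D(p)}{K_{D'}(p)}\le1,\qquad \gamma^3\le\frac{M_D(p)}{M_{D'}(p)}\le1.$$
Let $p\to q$ and then $k\to\infty$. This proves the claim.

**Step 2: comparison with an ellipsoid.** Put $N(z,w)=|z|^{2m}+|w|^2$ and $E_t=\{N<t\}$. The Cayley map
$$\Phi_\delta(z,w)=\left(\frac{(4\delta)^{1/(2m)}\,z}{(\delta+w)^{1/m}},\ \frac{\delta-w}{\delta+w}\right)$$
is holomorphic and injective on $\{w\notin(-\infty,0]\}\supset D'$, and sends $(0,\delta)$ to $0$. On $D'$, the last inequality in (6) gives $|\delta+w|^2\ge\delta|w|$. The middle one then gives
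$$N\circ\Phi_\delta=1+\frac{4\delta\,(|z|^{2m}-\operatorname{Re}w)}{|\delta+w|^2}<1+12\varepsilon.$$

On the other hand, $\Phi_\delta=\Phi_1\circ\Lambda_\delta^{-1}$, and $\Phi_1$ maps $\{\operatorname{Re}w>|z|^{2m}\}$ biholomorphically onto $E_1$. By (2), $\Lambda_\delta$ maps the compact set $\Phi_1^{-1}(\overline{E_{1-\varepsilon}})$ into $D'$ when $\delta$ is small. For such $\delta$,
$$E_{1-\varepsilon}\subset\Phi_\delta(D')\subset E_{1+12\varepsilon}.$$
Invariance of $B$ and monotonicity of $K$ and $M$ now give
$$\frac{M_{E_{1+12\varepsilon}}(0)}{K_{E_{1-\varepsilon}}(0)^4}\le B_{D'}(0,\delta)\le\frac{M_{E_{1-\varepsilon}}(0)}{K_{E_{1+12\varepsilon}}(0)^4}.$$
By Step 1, the same bounds hold for the lower and upper limits of $B_D(0,\delta)$ as $\delta\downarrow0$. Since $E_t$ is the image of $E_1$ under $(z,w)\mapsto(t^{1/(2m)}z,t^{1/2}w)$, both bounds tend to $B_{E_1}(0)$ as $\varepsilon\to0$. Hence $B_D(0,\delta)\to B_{E_1}(0)$.

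**Step 3: the value.** The monomials form an orthogonal basis of the Bergman space of $E_1$. Integrating first in $z$ gives
$$\|1\|^2=\frac{\pi^2m}{m+1},\qquad\|z\|^2=\frac{\pi^2m}{2(m+2)},\qquad\|w\|^2=\frac{\pi^2m^2}{(m+1)(2m+1)}.$$
We have $K_{E_1}(0)=\|1\|^{-2}$ and $M_{E_1}(0)=(\|1\|\,\|z\|\,\|w\|)^{-2}$. Therefore
$$B_{E_1}(0)=\frac{\|1\|^6}{\|z\|^2\|w\|^2}=\frac{2\pi^2(m+2)(2m+1)}{(m+1)^2}=\frac{9\pi^2}{2}-\frac{\pi^2}{2}\Big(\frac{m-1}{m+1}\Big)^2.\qquad∎$$

## 5. The Einstein condition at strongly pseudoconvex points

**Lemma 3.** *If the Bergman metric of $D$ is Kähler–Einstein, then $B_D\equiv9\pi^2/2$, and $\partial D$ is spherical at every strongly pseudoconvex point.*

*Proof.* Let $q$ be any strongly pseudoconvex point. Such points exist: take a point of $\partial D$ farthest from the origin.

**Constancy.** By (F1), the function $K^{-1/3}=\rho\,(\varphi+\psi\rho^3\log\rho)^{-1/3}$ is $C^2$ up to the boundary near $q$. So $B_D=9M[K^{-1/3}]$ extends continuously to the boundary there. By Lemma 2 with $m=1$, its boundary values all equal $9\pi^2/2$.

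The Einstein equation $\operatorname{Ric}=\lambda g$ says that
$$H=\log B_D+(1+\lambda)\log K$$
is pluriharmonic. In the coordinates (1) at $q$, consider the nonempty slices $D'\cap\{w=w_0\}$ with $|w_0|$ small. By (6) they lie in $\{|z|^2<2|w_0|\}$. They are thus bounded plane open sets whose boundaries lie in $\partial D$ near $q$, and $H$ is harmonic on each.

If $\lambda\ne-1$, then $H$ tends to $+\infty$ on the whole boundary of a slice, or to $-\infty$ on the whole boundary. This contradicts the maximum principle. So $\lambda=-1$, and the maximum principle gives $B_D=9\pi^2/2$ on every such slice. These slices fill an open set and $B_D$ is real analytic, so $B_D\equiv9\pi^2/2$.

**Sphericity.** We now have $\frac{9\pi^2}{2}K^4-M[K]=0$. Insert (F1) and multiply by $\rho^{15}$. Each entry of the $3\times3$ determinant $M[K]$ has the form $\rho^{-5}(\alpha+\beta\log\rho)$, with $\alpha,\beta$ smooth up to the boundary. We obtain
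$$\sum_{j=0}^4a_j(\log\rho)^j=0,\qquad a_4=\frac{9\pi^2}{2}\rho^{15}\psi^4,$$
with all the $a_j$ smooth up to the boundary.

Restrict this identity to any inner normal segment near $q$, parametrized by $\rho$. Suppose some $a_j$ vanishes to finite order at $\rho=0$, and let $n$ be the least such order. Dividing by $\rho^n$ shows that a nonzero polynomial in $\log\rho$ tends to $0$ as $\rho\to0$, which is impossible.

So $a_4$, and hence $\psi$, vanishes to infinite order along every such segment. By (F2), $\partial D$ is spherical at $q$. ∎

## 6. Proof of the Theorem

By Lemma 3, $B_D\equiv9\pi^2/2$ and $\partial D$ is spherical at all its strongly pseudoconvex points. Let $q\in\partial D$ be arbitrary. It has finite type, so Lemma 1 shows that its type is $2m$ and that $P=c|z|^{2m}$ with $c>0$. Lemma 2 then gives
$$\frac{9\pi^2}{2}=\frac{9\pi^2}{2}-\frac{\pi^2}{2}\Big(\frac{m-1}{m+1}\Big)^2,$$
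so $m=1$. Thus $D$ is strongly pseudoconvex, and by (F3) it is biholomorphic to the ball. ∎
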